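# Four holes suffice: connectivity of configuration spaces of hard squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ unit squares in a $p\times q$ rectangle, leaving $m=pq-n$ holes. For $q=2$ we find the exact connectivity of the map to the configuration space of the infinite strip. This gives the optimal form of a theorem of Alvarado-Garduño, González and Kahle and answers their asphericity question negatively. For $p,q\ge4$ we show that the fundamental group is Artin's braid group if and only if $m\ge4$. For $p,q\ge K+1$ and $m\ge K(K+1)$ we show that the map to the configuration space of the plane is $K$-connected, which proves a conjecture of Alpert, Kahle and MacPherson.

## 1. Results

Let $C(n;p,q)$ be the space of $n$ labelled non-overlapping unit squares in a $p\times q$ rectangle. We record squares by their centres, which lie in $[1,p]\times[1,q]$ at pairwise $\ell^\infty$-distance at least 1. Let $UC(n;p,q)$ be the unlabelled space and $B_n(p\times q)$ its fundamental group. We write $p=\infty$ for the infinite strip. Throughout, $2\le n\le pq$ and $m=pq-n$. Let $B_n$ be Artin's braid group, and put
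$$A_n=\langle x_1,\dots,x_{n-1}\mid x_ix_j=x_jx_i\text{ for }|i-j|>1\rangle .$$
A map is *$K$-connected* if it is bijective on $\pi_i$ for $i<K$ and onto on $\pi_K$.

### Previous work

- Alvarado-Garduño, González and Kahle [AGK, Theorem 1.5] proved that $B_n(p\times2)\cong A_n$ if $n\le p$ or $m\ge5$. They expected this to fail for $m=4$ apart from exceptional instances. They also asked whether $UC(n;p,2)$ is aspherical for $p<n$.
- Alpert, Kahle and MacPherson [AKM2, Conjecture 6(ii)] conjectured that $C(n;p,q)\to\mathrm{Conf}_n(\mathbb R^2)$ is an isomorphism on $H_k$ when $p\ge q\ge k+2$ and $m\ge(k+1)(k+2)$. González, Kahle and Wawrykow [GKW] proved this for $k=1$, and for general $k$ under the extra hypothesis $m\ge qk+2$.
- For $p,q\ge3$, Pham, Wawrykow and Zweiback [PWZ] proved that $B_n(p\times q)\to B_n$ is an isomorphism on abelianizations if $m\ge3$. They gave evidence that the groups themselves are isomorphic if $m\ge6$.

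### New results

**Theorem A.** Let $q=2$. If $p<n$, the inclusion $UC(n;p,2)\to UC(n;\infty,2)$ is $\lfloor m/2\rfloor$-connected and is not $(\lfloor m/2\rfloor+1)$-connected. Consequently:

1. $B_n(p\times2)\cong A_n$ if and only if $n\le p$ or $n\le 2p-4$.
2. If $p<n\le2p-4$, then $UC(n;p,2)$ is not aspherical. Its first nonzero higher homotopy group is $\pi_{\lfloor m/2\rfloor}$.

**Theorem B.** Let $p\ge q\ge3$. The natural map $B_n(p\times q)\to B_n$ is an isomorphism in each of these cases:

- $q\ge4$ and $m\ge4$;
- $p\ge4$ and $m\ge5$;
- $m\ge6$.

If $m\le3$, the two groups are not isomorphic.

**Theorem C.** Let $K\ge1$, $p,q\ge K+1$ and $m\ge K(K+1)$. Then $C(n;p,q)\to\mathrm{Conf}_n(\mathbb R^2)$ and its unlabelled version are $K$-connected. For every $K$ this fails when $p=q=K+1$ and $m=K(K+1)-1$.

Taking $K=k+1$ proves the Alpert–Kahle–MacPherson conjecture for all $k$. We leave two borderline cases open: Theorem B for $q=3$, $m=4$, and asphericity for $q=2$, $m=3$.

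### Standard facts

Let $D\subset\mathbb Z^2$ be a finite set of *sites*. A *piece* is the vertex set of a vertex, edge or unit square of the grid, contained in $D$. Let $X_n(D)$ be the cube complex whose cells are the sets of $n$ pairwise disjoint pieces. Put $R_{p,q}=\{1,\dots,p\}\times\{1,\dots,q\}$.

**(F1)** $X_n(R_{p,q})$ is a deformation retract of $UC(n;p,q)$ [ABKMS, Theorem 3.5].

**(F2)** The inclusion of $UC(n;p,q)$ in $UC(n;\infty,q)$ is a homotopy equivalence if $p\ge n$. Its inclusion in $\mathrm{UConf}_n(\mathbb R^2)$ is one if $p,q\ge n$ [ABKMS, Pl].

**(F3)** $UC(n;\infty,2)$ is a $K(A_n,1)$ [AKM1, AGK], and $\mathrm{UConf}_n(\mathbb R^2)$ is a $K(B_n,1)$. Both groups are finitely generated and residually finite, hence Hopfian.

**(F4)** Acyclic matchings on the fibres of an order-preserving map combine to an acyclic matching. Suppose that $Y$ is a subcomplex of a finite regular complex $X$, and that the cells outside $Y$ have an acyclic matching with no critical cell of dimension $\le K$. Then $Y\to X$ is $K$-connected [Ko, Chapter 11].

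The labelled spaces are pulled back from the covering $\mathrm{Conf}_n\to\mathrm{UConf}_n$, so labelled and unlabelled inclusions have the same connectivity.

## 2. A game that builds matchings

We build matchings from decision trees, an idea of Forman [Fo]. The basic pairing pushes an unblocked piece forward, as in [FS, ABKMS].

A *position* is a pair $(D,S)$ with $S\subset D$. The sites of $S$ are *burning*. To *ignite* a site is to add it to $S$, and to *delete* it is to remove it from both $D$ and $S$. Instructions about sites outside $D$ are ignored.

Let $\mathcal P_n(D,S)$ be the poset of cells of $X_n(D)$ whose pieces cover $S$. Let $\nu_K(D,S)\in\{0,1,\dots,\infty\}$ be the least $n\ge0$ for which every acyclic matching on $\mathcal P_n(D,S)$ has a critical cell of dimension $\le K$. Thus $\nu_{-1}=\infty$. By (F4),
$$n<\nu_K(D,\{v\})\ \Longrightarrow\ X_n(D\setminus\{v\})\to X_n(D)\text{ is $K$-connected.}\tag{1}$$

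There are two moves.

**Split** at $v\in D\setminus S$. The two outcomes are to delete $v$ and to ignite $v$.

**Burn** at $v\in S$. Choose perpendicular unit lattice vectors $e$ (the *forward* direction) and $u$ (the *scanning* direction). Write
$$w^+=w+e,\qquad a=v+u,\qquad N=\{v-u,v,a\}\cap D.$$
We require that $v-e\notin D$, and that either $N^+\subset D\setminus S$ or $N^+\cap D=\emptyset$. Each outcome places one *tile*, of one of two kinds.

- A *single* $\{v\}$: delete $v$, and ignite $v^+$ and $a$.
- A *domino* $\{w,w+u\}\subset N$: delete both its sites. Then either **(α)** ignite $w^+$, or **(β)** delete $w^+$ and ignite $(w+u)^+$. In case (β) we call $w^+$ a *wall*. For the domino $\{v,a\}$ with $a\notin S$, only (β) occurs.

**Lemma 1.**

1. For a split, $\nu_K(D,S)\ge\min\nu_K(D',S')$, the minimum being over the outcomes.
2. For a burn, $\nu_K(D,S)\ge1+\min\nu_{K-d}(D',S')$, where $d=0$ for the single and $d=1$ for a domino.
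3. $\nu_0(D,S)$ is at least the number of sites joined to $S$ by a grid path in $D$.

*Proof.* (1) Separate the cells according to whether they cover $v$, and use (F4).

(2) Write a cell as $\{P\}\cup\tau$ with $v\in P$, and put $T=P\cap N$. Then $P=T$ or $P=T\cup T^+$. Say that $\tau$ *blocks* a site if it covers that site or the site is outside $D$. Passing to a face within $\mathcal P_n(D,S)$ can only shrink $P$ and the set of blocked sites.

Suppose first that $a\in S$ or $a\notin D$. We treat each $T$ separately. For $T=\{w,w+u\}$ use three classes, in increasing order:

- neither site of $T^+$ is blocked, and we match $P=T$ with $P=T\cup T^+$;
- only $(w+u)^+$ is blocked, which gives outcome (β);
- $w^+$ is blocked, which gives outcome (α).

For $T=\{v\}$, match $\{v\}$ with $\{v,v^+\}$ if $v^+$ is not blocked. The remaining cells give the single.

Now suppose that $a\in D\setminus S$. Treat $T=\{v-u,v\}$ as before. The other cells form a lower set, which we divide into the following classes, in increasing order. "Free" means not blocked.

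| condition | treatment |
|---|---|
| $v^+,a,a^+$ free | match $T$ with $T\cup T^+$ |
| $v^+,a$ free, $a^+$ blocked, $a\notin P$ | match $\{v\}$ with $\{v,v^+\}$ |
| $v^+,a$ free, $a^+$ blocked, $a\in P$ | outcome (β) |
| $v^+$ free, $a$ blocked | match $\{v\}$ with $\{v,v^+\}$ |
| $v^+$ blocked, $a$ free | match $\{v\}$ with $\{v,a\}$ |
| $v^+,a$ blocked | single |

In both cases the classes are the fibres of an order-preserving map. Each matched class is the product of a poset with a two-element chain, so its matching is perfect and acyclic. Each other nonempty class is isomorphic, via $\tau$, to $\mathcal P_{n-1}(D',S')$, with dimensions shifted by $d$. Apply (F4).

(3) Order the sites joined to $S$ so that $S$ comes first and every other site $w$ has a chosen earlier neighbour $w'$. If $n$ is less than their number, each 0-cell covering $S$ has a first uncovered site $w$ among them. Match this 0-cell with the 1-cell obtained by replacing $\{w'\}$ by $\{w',w\}$. The other end of that 1-cell has an earlier first uncovered site, so this is an acyclic matching. ∎

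We read Lemma 1 as a game. We choose the moves, and an opponent chooses the outcomes, using at most $K$ dominoes. We score one point per tile. Once $K$ dominoes have appeared we may *finish*, collecting one point for each site joined to a burning site. Any score we can guarantee is a lower bound for $\nu_K$.

Put $R=R_{p,q}$ and $D_h=R\cup\{(0,1),\dots,(0,h)\}$ for $1\le h\le q$. Every game below starts from $(D_h,\{(0,h)\})$, and its first tile lies in column 0. The *loss* of a play is $pq+1$ minus its score. Define
$$L_K(p,q)=\max_h\bigl(pq+1-\nu_K(D_h,\{(0,h)\})\bigr).$$

**Proposition 2.**

- (i) $L_K(p,q)\le Kq$ for all $K\ge0$.
- (ii) $L_1(p,q)\le2$ for $p,q\ge2$.
- (iii) For $p\ge4$, we have $L_2(p,3)\le5$, and $L_2(p,q)\le4$ if $q\ge4$.
- (iv) $L_K(p,q)\le K(K+1)$ for $K\ge3$ and $p\ge K+1$.

Sections 3–5 prove this proposition.

## 3. Sweeps and the proof of (i)

A *layer* is an interval of sites perpendicular to the forward direction, possibly containing walls. To *scan* it in direction $u$, visit its remaining sites in order. At each one, split if it is not burning, and then burn if it is still present. The *loss* of a layer is its number of sites, including walls, minus its number of tiles. A layer is *clean* if its scan produces no domino, and *dirty* otherwise.

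A *sweep* scans consecutive layers, each containing all sites in front of the previous layer and its tiles. We reverse $u$ only after clean layers. An *epoch* is a maximal run of layers scanned in the same direction. The rules give three facts.

**(S1)** Every initially burning site of a layer is covered by a tile. So is the next site of the layer after a single, unless it is a wall.

**(S2)** Each tile ignites exactly one site of the next layer, in front of one of its own sites. Each wall is immediately followed by a burning site.

**(S3)** In a clean layer containing a burning site, every site from the first burning one onwards is a single or a wall. The last site is a single.

The *lead* of a layer is the number of its sites before the first initially burning one. A wall among those sites is *leading*. Suppose the next layer consists exactly of the sites in front of the present layer and its tiles. Looking at the first tile gives a fourth fact.

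**(S4)** The lead increases by at most one, and only if the next layer has a leading wall.

By (S3), a clean layer loses at most its lead plus its number of non-leading walls. Each domino creates at most one wall, so we obtain:

**(S5)** If an epoch with $d$ dominoes starts with lead 0 and ends in a clean layer, that layer loses at most $d$.

*Proof of Proposition 2(i).* Sweep the entire columns $0,1,\dots,p$. Scan downward at first, and reverse after each clean column. Every column receives a tile, so it loses at most $q-1$.

If the first epoch has $d$ dominoes, it contains at most $d$ columns of $R$. Every later epoch starts with lead 0 by (S3), so if it has $d$ dominoes it loses at most $d(q-1)+d$ by (S5). The total loss is at most $Kq$. ∎

## 4. One or two dominoes

In this section we finish as soon as the last permitted domino appears. The forward direction is right unless stated otherwise. Each domino costs at most 2: one because it uses two sites for one tile, and one for its wall. We must check which other sites of $R$ are neither covered nor collected.

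**Lemma 3.** Let $D$ be a rectangle of height at least 2, possibly with one site of its first column deleted. Let $S$ lie in the first column. Assume one of the following:

- (a) at most one site of the first column is deleted or non-burning;
- (b) no site is deleted, there are at least two columns, and an end of the first column is burning.

Then $\nu_1(D,S)\ge|D|-2$.

*Proof.* Scan the first column from a burning end. Until a domino appears, every site is burning when reached. If none appears, the next column, if any, satisfies (a), and we use induction.

Suppose a domino appears. If there is a next column, it consists of at most two intervals, each containing a burning site. Every remaining site is joined to one of them, so we lose at most 2. If there is no next column, then (a) holds and there is no new wall. At most one remaining site is not burning, so we again lose at most 2. ∎

*Proof of Proposition 2(ii).* Scan column 0 downward. If a domino appears, what remains of $R$ is connected and contains a burning site. Otherwise $(1,1)$ is burning, and Lemma 3(b) applies. ∎

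*Proof of Proposition 2(iii).* Scan column 0 downward, and treat column 1 as follows.

- If column 0 is clean, the burning sites are $(1,1),\dots,(1,h)$. Burn upward from $(1,1)$, stopping at the first non-burning site.
- Otherwise the first domino had outcome (β), with a wall $(1,y)$, where $y\ge2$. The site $(1,y-1)$ is burning, and the burning sites above the wall are $(1,y+1),\dots,(1,h)$. Burn downward from $(1,y-1)$ to the bottom. Then burn upward from $(1,y+1)$, stopping at the first non-burning site.

If the second domino appears during these steps, what remains of $R$ is connected and contains a burning site, so the loss is at most 4. Assume that it does not appear.

Suppose column 1 has been used up. If one domino has appeared, Lemma 3(a) applies. If none has, column 2 is entirely burning, and we scan further columns upward until one is dirty. If it contains one domino, apply Lemma 3(a) to any remaining columns. If it contains two, every interval of the next column contains a burning site, as does every remaining site of the present column, so everything is collected. In all cases the loss is at most 4.

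Otherwise exactly one domino has appeared. What remains of column 1 is a non-burning interval $(1,r),\dots,(1,q)$ with $r\ge3$. In column 2, the sites in rows $\ge r$ are present and non-burning. Those in rows $<r$ are burning, with one exception: either $(2,r-1)$ is present and non-burning, or $(2,r-2)$ is a wall.

*Case 1: $(2,1)$ is not a wall.* Burn upward at $(2,1),\dots,(2,r-2)$, skipping the wall. If a domino appears, everything remaining is joined to a burning site through the intact column 4. Otherwise $(3,1)$ and $(2,r-1)$ are now burning.

Next take the forward direction to be up, and scan leftward what remains of columns 1 and 2 in each row $s=r-1,\dots,q$. Every site is burning when reached. Suppose a domino appears in row $s$; it may cover $(3,s)$.

- The remaining sites in columns $\ge3$ are joined to $(3,1)$.
- If $s<q$, the remaining sites in columns 1 and 2 are joined to the site ignited by the domino.
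- If $s=q$, there is no wall, and at most $(1,q)$ is cut off.

So the loss is at most 4. If no domino appears, Lemma 3(b) applies to columns $3,\dots,p$.

*Case 2: $(2,1)$ is a wall.* Then $r=3$. Burn at $(2,2)$, scanning upward. If a domino appears, everything is collected, except $(1,3)$ when $q=3$.

Otherwise $(3,2)$ and $(2,3)$ are burning. Treat rows $3,\dots,q-1$ as in Case 1, with $(3,2)$ in place of $(3,1)$. Then scan $(1,q),(2,q)$ rightward, still with forward direction up. Both sites are burning, except $(1,3)$ when $q=3$. If a domino appears here, everything remaining is joined to $(3,2)$. If none appears, $(3,q)$ is ignited and Lemma 3(b) applies. The loss is at most 4 for $q\ge4$, and at most 5 for $q=3$. ∎

## 5. Proof of (iv)

Let $K\ge3$ and $p\ge K+1$. We first burn a thin band across the rectangle, and then sweep away from it on both sides.

### The band

Put $I_0=\{h\}$. For $x=0,\dots,p$, scan the layer $\{x\}\times I_x$ with forward direction right. Scan downward at first, and reverse after each clean column. A domino may protrude by one site from either end of the layer. Let $I_{x+1}$ be $I_x$ together with the rows of the protruding sites, and count those sites as part of layer $x$.

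Number the dominoes of the band $1,\dots,j$ in order of appearance. By (S1) and (S2), the loss of a layer exceeds that of the previous one by at most its own number of dominoes. So a dirty layer whose last domino has number $i$ loses at most $i$. By (S5), the clean layers together lose at most $j$. Put $\delta=1$ if column 0 is dirty, and $\delta=0$ otherwise. Then the band loses at most
$$\frac{j(j+3)}2-\delta\tag{2}$$
in columns $1,\dots,p$.

### The two sides

The remaining sites form an upper and a lower *side*, either of which may be empty. List the rows of a side going away from the band. Their sets of columns are nested intervals $J_1\subseteq J_2\subseteq\cdots$, where $J_t=[1,\ell_t]$ on the upper side and $J_t=[0,\ell_t]$ on the lower side. A row is *full* if $\ell_t=p$, and *short* otherwise. Let $j_t$ be the number of band dominoes in columns $\le\ell_t$.

Each short row is *ended* by a domino protruding into it in column $\ell_t+1$. Distinct short rows, on either side, are ended by distinct dominoes. If domino $i$ ends row $t$, then
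$$j_t\le i-1.\tag{3}$$

Call a column *lit* for a side if that side's site next to the band in this column is burning. These are the only burning sites. The column $\ell_t+1$ following a short row is not lit.

By (S3), the clean columns alternately light the lower and the upper side, starting with the lower, whenever that side meets the column. There are at least $p+1-j\ge2$ clean columns. So a side with a full row has a lit column.

Fix a side, and let $E$ be its set of lit columns. Given a scanning direction, call a column *cold* for a set of columns if neither it nor its predecessor belongs to the set. For the rightward direction we have:
$$\text{for every }t,\text{ at most }j_t\text{ columns of }J_t\text{ are cold for }E.\tag{4}$$
Indeed, a maximal unlit interval in $[0,\ell_t]$ contains at most one clean column. Its first column is not a cold column of $J_t$, unless it is column 0 on the lower side. In that case the interval contains no clean column.

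**Lemma 4.** Choose an initial scanning direction for which (4) holds. Let $g$ be the number of columns of a full row that precede the first lit column, with $g=0$ if there is no full row. Sweep the side away from the band, reversing after each clean full row. If $k$ dominoes appear in this sweep, its rows lose at most
$$g+\sum_{t\text{ short}}\min(j_t,|J_t|)+\sum_{r=1}^k(j+r+2).$$

*Proof.* Let $E_t$ consist of the columns initially burning in row $t$, together with $E\setminus J_t$. Thus $E_1=E$. We define leads and leading walls using $E_t$, measured in a full row; (S4) still holds. Let $d_t$ be the number of dominoes in row $t$, let $k_t=\sum_{s<t}d_s$, and let $w_t$ be the number of non-leading walls in row $t$.

We obtain $E_{t+1}$ from $E_t$ by adding the covered columns and then removing one column of each domino. The other column of the domino is kept, so each removal creates at most one cold column. A reversal does not increase the number of cold columns, because the new first column is burning. Hence at most $j_t+k_t$ columns of $J_t$ are cold for $E_t$.

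By (S1), an uncovered site is cold, or is a non-leading wall, or immediately follows a domino. So row $t$ loses at most
$$j_t+k_t+2d_t+w_t.$$
Use this bound for dirty rows. For clean short rows it gives the bound $\min(j_t,|J_t|)+k_t+w_t$.

A clean full row ends an epoch. It loses at most $w_t$, plus the number of leading walls in that epoch, plus the initial lead of the epoch. The initial lead is $g$ in the first epoch and 0 afterwards.

In the sum of these bounds, walls contribute at most $k$, and the terms $2d_t$ contribute $2k$. It remains to show that
$$\sum_{t\text{ dirty}}(j_t+k_t)+\sum_{t\text{ clean and short}}k_t\le\sum_{r=1}^k(j+r-1).$$
Suppose the $r$-th domino of this sweep lies in row $t$. Charge it $j_t+k_t$, plus one for each later short row. These charges cover the left side. We have $k_t\le r-1$, and there are at most $j-j_t$ later short rows, since each is ended by its own band domino in a column beyond $\ell_t$. So the charge is at most $j+r-1$. ∎

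### The total

**Suppose $j=K$.** Finish after the band. Each side is connected, so a side with a lit column is collected entirely. A side with no lit column has only short rows, and $|J_t|\le j_t$ by (4). By (2) and (3), the loss is at most $j(j+3)/2+j(j-1)/2=K(K+1)$.

**Suppose $j<K$.** Apply Lemma 4 to both sides, starting rightward except in one case specified below. Let $g_+$ and $g_-$ be the values of $g$ for the upper and lower side. Let $f_1$ be the number of dominoes in the first epoch of the band, and $f_2$ the number in its first two epochs. With a rightward start,
$$g_-\le f_1,\qquad g_+\le f_2\le j.$$

Let $\Sigma$ be the sum of $\min(j_t,|J_t|)$ over the short rows of both sides, and let $\rho$ be the number of rows of the lower side. Each lower row has one site outside $R$, so we subtract $\rho$ when computing the loss of the play. We claim that
$$\Sigma-\rho+g_-\le j(j-1)/2.\tag{5}$$

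By (3), the row ended by domino $i$, if any, contributes at most $i-1$ to $\Sigma-\rho$. This proves (5) if $g_-=0$. If $g_->0$, there is a full lower row, which contributes $-1$. Moreover, for $2\le i\le f_1$, domino $i$ lies in a column $\le i-1$. Any row it ends has at most $i-2$ sites in $R$, so its contribution is at most $i-2$. These savings total $f_1\ge g_-$, which proves (5).

By (2), (5) and Lemma 4, the loss is at most
$$j(j+1)+g_+-\delta+\sum_{i=j+1}^K(i+2)
=K(K+1)+g_+-\delta-\sum_{i=j+1}^K(i-2).$$
It therefore suffices to have
$$g_+-\delta\le\sum_{i=j+1}^K(i-2).\tag{6}$$

- If $j=0$, then $g_+=0$ and the right side is $K(K-3)/2\ge0$.
- If $1\le j\le K-2$, the right side is at least $K-2\ge j\ge g_+$.
- If $j=K-1$, the right side is $j-1$. So (6) holds unless $\delta=0$ and $f_2=j$.

In this last exceptional case, start the upper side leftward instead. The dirty columns of the band are exactly $1,\dots,c$ for some $1\le c\le j$. Every short upper row has $|J_t|\le j_t$, since all its columns are dirty. If there is a full upper row, then columns $c+1,c+3,\dots$ are lit, so only columns $1,\dots,c-1$ and $p$ can be cold. Thus (4) holds for the leftward direction, and $g_+\le1\le j-1$. This gives (6) and completes the proof of Proposition 2. ∎

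## 6. Obstructions

The first two lemmas detect homology by maps to a torus, as in Alpert [Al]. A map to $T^k$ that misses a point is zero on $H_k$.

**Lemma 5.** If $q=2$ and $m<2k\le n$, then $H_k(UC(n;p,2))\to H_k(UC(n;\infty,2))$ is not onto.

*Proof.* Order the centres $(x_s,y_s)$ so that $x_1\le\dots\le x_n$. Centres with equal $x$-coordinates have integer heights. Hence
$$\phi=(y_2,y_4,\dots,y_{2k})\bmod1$$
is a continuous map $UC(n;\infty,2)\to T^k$. Exchange the $k$ leftmost pairs independently in disjoint $2\times2$ boxes. This gives a torus on which $\phi$ has degree $\pm1$.

Suppose a configuration in $UC(n;p,2)$ has $\phi=(\frac12,\dots,\frac12)$. Then $x_{s+1}-x_s\ge1$ for $s\le\min(2k,n-1)$. Also $x_{s+2}-x_s\ge1$ always holds in height 2. Therefore $p\ge2k+\lceil(n-2k)/2\rceil$, so $m\ge2k$, a contradiction. Thus $\phi$ misses a point on $UC(n;p,2)$. ∎

**Lemma 6.** For $K\ge1$, the map $H_K(C(K+2;K+1,K+1))\to H_K(\mathrm{Conf}_{K+2}(\mathbb C))$ is not onto.

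*Proof.* Define $\phi:\mathrm{Conf}_{K+2}(\mathbb C)\to T^K$ by
$$\phi(z)_s=\arg\frac{z_{s+2}-z_{s+1}}{z_{s+1}-z_s}.$$
It has a section, obtained by taking $|z_{s+1}-z_s|=3^s$. If a configuration of squares has $\phi=0$, its centres lie in order on a line, so $\|z_{K+2}-z_1\|_\infty\ge K+1$. This is impossible in $[1,K+1]^2$. ∎

**Lemma 7.** If $m\le3$, no two commuting elements of $B_n(p\times q)$ permute the squares by disjoint transpositions.

*Proof.* Let $V$ have an orthonormal basis $(e_v)_{v\in R}$, and work in its Clifford algebra, with $e_v^2=1$. To a move of a square from $v$ to an adjacent site $w$, assign
$$\theta_{vw}=(1+e_we_v)/\sqrt2\in\mathrm{Spin}(V).$$
Conjugation by $\theta_{vw}$ sends $e_v\mapsto e_w$ and $e_w\mapsto-e_v$. We have $\theta_{wv}=\theta_{vw}^{-1}$, and disjoint edges give commuting elements.

The product around a unit square acts on $V$ with order 3. So its cube is a sign $\eta$, the same for every unit square. As in Kasteleyn's sign rule, multiply $\theta_{vw}$ by $\eta^x$ for each vertical edge in column $x$. Now the product around every unit square has order 3.

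Fix a vertex of $X_n(R)$, and write $V=V_1\oplus V_0$ according to its occupied and empty sites. An edge loop $\gamma$ gives an element $\theta(\gamma)$. It acts on $V_1$ by the permutation of the squares, and on $V_0$ by a permutation of the $m$ vectors $(-1)^{x+y}e_{(x,y)}$.

Let $Z$ be the set of $z\in\mathrm{Spin}(V)$ with $z^3=1$ that act trivially on $V_1$ and permute these $m$ vectors. Since $m\le3$, this is a group of order 1 or 3, and it is normalized by every $\theta(\gamma)$. The boundary of each 2-cell, joined to the base point, maps into $Z$. Hence so does every null-homotopic loop.

Suppose $\gamma,\gamma'$ induce disjoint transpositions on $V_1$. Since determinants are 1, they also induce transpositions on $V_0$. Thus $\theta(\gamma)=\pm st$ and $\theta(\gamma')=\pm s't'$, for unit vectors $s,s'\in V_1$ and $t,t'\in V_0$ with $s\perp s'$. Their commutator is
$$(ss')^2(tt')^2=-(tt')^2.$$
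Since $(tt')^3=\pm1$, we have $(tt')^2\in Z$. As $-1\notin Z$, the commutator is not in $Z$. So $\gamma$ and $\gamma'$ do not commute in $\pi_1$. ∎

## 7. Proofs of the theorems

Suppose $m\ge L_K(p',q)$ for all $p'\ge p$. Add columns on the left, one site at a time. By (1), (F1) and (F2),
$$UC(n;p,q)\to UC(n;\infty,q)\quad\text{is $K$-connected.}\tag{7}$$

If $q\ge K+1$, then $nq-n\ge Kn$. Proposition 2(i), with the axes exchanged, then shows that $UC(n;n,q)\to UC(n;n,q')$ is $K$-connected for every $q'\ge q$. By (F2), the inclusion of the strip space in $\mathrm{UConf}_n(\mathbb R^2)$ is $K$-connected, as is also known from [AKM1]. So for $q\ge K+1$ we may replace the strip in (7) by the plane.

**Theorem A.** Let $p<n$ and $K=\lfloor m/2\rfloor$. The inclusion is $K$-connected by (7) and Proposition 2(i). Since $m<2(K+1)\le m+2\le n$, Lemma 5 shows that it is not $(K+1)$-connected. The target is aspherical, so for $K\ge1$ the map on $\pi_K$ is onto but not injective.

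For $m\ge4$ this gives $B_n(p\times2)\cong A_n$ and assertion 2. For $m=2,3$, the group $B_n(p\times2)$ maps onto $A_n$ with nontrivial kernel, so it is not isomorphic to the Hopfian group $A_n$. For $m\le1$ it is trivial or free of rank $p-1$ [AGK, Theorem 1.2], whereas $A_n$ has abelianization $\mathbb Z^{n-1}$. The case $n\le p$ follows from (F2) and (F3). ∎

**Theorem B.** The isomorphisms follow from (7) with $K=2$, using Proposition 2(iii), or (i) when $p=q=3$. If $m=2,3$, the map onto $B_n$ is surjective by (ii). It is not injective by Lemma 7, because the standard generators $\sigma_1,\sigma_3$ commute in $B_n$. Since $B_n$ is Hopfian, the groups are not isomorphic. If $m\le1$, then $X_n(R)$ is a graph, so its fundamental group is free, while $B_n$ contains $\mathbb Z^2$. ∎

**Theorem C.** For $K=1$ use (7) and Proposition 2(ii). For $K=2$ use the proof of Theorem B. For $K\ge3$ use (7) and Proposition 2(iv). If $p=q=K+1$ and $m=K(K+1)-1$, then $n=K+2$, and Lemma 6 shows that the inclusion is not $K$-connected. ∎
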